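# Censorship under quantal response from a single first-order expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

Feng, Ho and Tang proved that censorship is an optimal way to persuade a logit quantal response receiver when the sender's utility does not depend on the state. They characterized the optimal threshold by a tangency condition. We prove this theorem, including the characterization, by reading one first-order expansion with two signs. The proof constructs no candidate cutoff, dual solution or convex majorant. We also give short proofs of the other five theorems in their paper, two of them in stronger form.

## 1. The theorem and its earlier proofs

### The model

There are $m$ states, with prior probabilities $\lambda_i$, values $v_1<\dots<v_m$ and sender utilities $u_i\ge 0$. The sender commits to a signaling scheme. If the receiver's posterior mean of $v$ is $x$, she acts with probability

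$$W(x)=\frac1{1+e^{\beta x}},\qquad 0\le\beta<\infty .$$

The sender earns $u_i$ if she acts in state $i$, and zero otherwise. We write OPT for the best expected payoff over all schemes, with arbitrary signal spaces. For $\beta>0$, the function $W$ is positive, has negative derivative, is strictly concave on $(-\infty,0]$, and is strictly convex on $[0,\infty)$.

We describe a *signal* by the nonzero vector $y\in\mathbb R_+^m$ of its joint probabilities with the states. Its *mass* is $q=\sum_i y_i$ and its *mean* is $a=\sum_i v_iy_i/q$. It *contains* state $i$ if $y_i>0$, and it *earns* $(\sum_i u_iy_i)W(a)$. A finite scheme is a list of signals that sum to $\lambda$.

A *pool* is a vector $0\le y\le\lambda$ with $y_i\in\{0,\lambda_i\}$ for all but at most one $i$. A *censorship* sends a pool as one signal and otherwise reveals the state. A *direct scheme* sends a pool as one signal and everything else as a second signal.

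### The main theorem

**Theorem 1** (Feng, Ho and Tang [1, Theorem 3.1]). *Let $u\equiv1$, $\beta>0$, $v_1<0$, and $\lambda_i>0$ for all $i$. There are a state $k$, a fraction $p\in[0,1]$ and a number $t$ with the following properties.*

*The censorship that pools all states $i<k$ with a fraction $p$ of state $k$ is optimal among all schemes. The mean $a$ of its pool satisfies*

$$
\begin{gathered}
a\le0\le t,\qquad W(t)=W(a)+W'(a)(t-a),\\
k=\max\{i:v_i\le t\},\qquad (1-p)(t-v_k)=0 .
\end{gathered}\tag{P}
$$

System (P) is the feasibility program of [1], where $(k,p,a,t)$ is written $(i^\dagger,p^\dagger,\delta^\dagger,\delta^\ddagger)$. Section 3 shows that its solution is unique. It also covers the degenerate cases that [1] allows: $\beta=0$, states of probability zero, and no negative values.

### Earlier proofs

The proof in [1] first solves (P). It then builds a piecewise solution to an infinite dual linear program and checks feasibility in eight cases. The 2026 successor paper [2] also derives the characterization by a primal–dual analysis.

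The optimality of censorship for S-shaped objectives is older. Alonso and Câmara [3] proved it for finitely many states. They argue separately about splitting signals in the convex region, merging signals in the concave region, and choosing which states to hide. Versions for continuous states appear in [4, 5, 6]. Kolotilin, Mylovanov and Zapechelnyuk [7] treat arbitrary priors, and [8, Section 3] summarizes the discrete case.

The simplest earlier proof known to us is the convex certificate argument of [6, 7]. In the present setting it has five steps.

1. Determine where $W$ lies above or below a tangent line.
2. Produce a cutoff satisfying the tangency condition, allowing for atoms and corner solutions.
3. Glue the tangent to $W$ and check that the result is a convex majorant of $W$.
4. Bound every scheme using this majorant and Jensen's inequality.
5. Check that the chosen censorship attains the bound.

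### What is new

Our contribution is the proof. We keep step 1. Step 2 is usually done by taking the best cutoff and differentiating. We instead take the best *scheme* and differentiate, and then steps 3–5 are unnecessary. Atoms and corner cutoffs need no separate treatment.

Testing a small transfer of probability against a tangent line is a standard idea; see Malamud and Schrimpf [9]. The observation here is that two instances of this test imply the whole theorem. One removes a little of a state from a signal. The other adds to it a little of another entire signal. Together they also replace the three separate arguments of [3].

The proof uses the existence of a finite optimal scheme, which we prove in a few lines. Unlike [7], it is written for finitely many states, which is the setting of [1].

Section 4 reproves the other five theorems of [1]. It improves their approximation factors $4m$ and $8m$ to $m$, and gives a logarithmic rate in their impossibility theorem. No result of [1] is used anywhere.

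## 2. Proof of Theorem 1

**A finite optimal scheme exists.** This is the standard argument of Kamenica and Gentzkow [10], and it works for any $u$. Put $\varphi(\mu)=(\sum_i u_i\mu_i)W(\sum_i v_i\mu_i)$ on the probability simplex. The convex hull $C$ of the graph of $\varphi$ is compact. Averaging over the posterior shows that $(\lambda,\text{payoff})\in C$ for every scheme. Choose $(\lambda,z)\in C$ with $z$ maximal, and write it as a finite convex combination $\sum_s q_s(\mu^s,\varphi(\mu^s))$ with all $q_s>0$. The signals $q_s\mu^s$ form a scheme earning $z$.

Fix such a scheme. Merge signals that have equal means, which does not change the payoff.

**The expansion.** Write

$$g_a(x)=W(x)-W(a)-W'(a)(x-a)$$

for the height of $W$ above its tangent at $a$. Take a signal of mass $q$ and mean $a$. Add to it mass $\varepsilon$ of mean $x$, which was previously earning $\varepsilon W(x)$. The payoff changes by

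$$(q+\varepsilon)\,W\!\Big(a+\frac{\varepsilon(x-a)}{q+\varepsilon}\Big)-qW(a)-\varepsilon W(x)=-\varepsilon\, g_a(x)+o(\varepsilon).$$

We may take $\varepsilon<0$ and $x=v_i$ for any state $i$ in the signal, by removing a little of that state and revealing it. We may take $\varepsilon>0$ and $x=b$ for the mean $b$ of any other signal, by transferring a proportional slice of that signal; what remains of it still has mean $b$. Optimality therefore gives

$$g_a(v_i)\le0\quad\text{for every state $i$ in the signal},\tag{1}$$

$$g_a(b)\ge0\quad\text{for the mean $b$ of every other signal}.\tag{2}$$

**A signal with nonnegative mean reveals the state.** If $a\ge0$, strict convexity gives $g_a(x)>0$ for all $x>a$. By (1), the signal contains no value above its mean. Hence it contains only one state.

**The pool.** Take a signal containing state 1, and let $a$ be its mean. Since $v_1<0$, the previous paragraph forces $a<0$. By strict concavity, $g_a<0$ on $(-\infty,0]\setminus\{a\}$. On $[0,\infty)$ the function $g_a$ is convex and starts negative. It tends to $+\infty$ because $W>0$ and $W'(a)<0$. So there is a number $t>0$ with

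$$g_a<0\ \text{ on }(-\infty,t)\setminus\{a\},\qquad g_a(t)=0,\qquad g_a>0\ \text{ on }(t,\infty).\tag{3}$$

By (1), every state in this signal has value at most $t$. By (2), every other signal has mean at least $t>0$, and therefore reveals a state of value at least $t$.

Thus all states below $t$ are pooled, all states above $t$ are revealed, and only a state of value exactly $t$ can be split. Let $k=\max\{i:v_i\le t\}$, and let $p$ be the pooled fraction of state $k$. Then $p=1$ unless $v_k=t$, and $g_a(t)=0$ is the tangency equation. This is (P). ∎

## 3. Uniqueness and degenerate cases

Theorem 1 did not require uniqueness. We prove it so that solving (P) is also sufficient for optimality, as in [1, Lemma 3.3].

**Proposition 2.** *Under the hypotheses of Theorem 1, system (P) has exactly one solution with $p\in[0,1]$.*

*Proof.* In any solution the pool contains state 1, since $v_1<0\le t$. If $a=0$, strict convexity forces $t=0$. The pool then contains no positive value, so its mean is negative, a contradiction. Hence $a<0$, and $t$ is the number in (3).

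The pools of two solutions are nested. Label the solutions so that $t\le t'$ and the first pool lies in the second.

Suppose the pools differ. The additional mass has values at least $t>a$, so $a<a'<0$. By strict concavity, the tangent at $a'$ lies strictly below the tangent at $a$ on $[a',\infty)$. Therefore

$$0=g_{a'}(t')>g_a(t')\ge0,$$

a contradiction. So the pools coincide, and they determine $a$, $t$, $k$ and $p$ in turn. ∎

In particular, a finite scheme with distinct means that passes the local tests (1) and (2) at every signal is globally optimal.

The degenerate cases are as follows.

* **$\beta=0$.** Every scheme is optimal, and (P) holds with $t=0$ and $p=1$.
* **States of probability zero.** Apply Section 2 to the support of $\lambda$. Define $k$ using all states, and put $p=1$ if $\lambda_k=0$.
* **No negative value in the support.** Every signal has nonnegative mean, so Section 2 shows that full revelation is optimal. This is censorship with an empty pool, whose mean is undefined. To read (P) in this case, let $t=v_k$ be the least supported value, put $p=0$, and choose $a\le0$ with $g_a(t)=0$. Such an $a$ exists because $g_0(t)\ge0$, while $g_a(t)\to W(t)-1<0$ as $a\to-\infty$.

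## 4. The other five theorems

### 4.1 Approximation with state-dependent utilities

Theorem 4.5 of [1] says that censorship and direct schemes are $O(m)$-approximately optimal. Its proof gives the factors $4m$ and $8m$. It uses a decomposition into two-state signals, a second duality argument, and the rounding theorem of Shmoys and Tardos [11]. Two extreme-point arguments suffice.

**Theorem 3.** *For any $u\ge0$, some censorship and some direct scheme each earn at least $\mathrm{OPT}/m$.*

*Proof.* We start with the usual Carathéodory reduction. Take an optimal finite scheme with the fewest signals $y^s$. If there are more than $m$, there is a nontrivial relation $\sum_s c_sy^s=0$, whose coefficients must have both signs. Replace each $y^s$ by $(1+\varepsilon c_s)y^s$. The payoff is affine in $\varepsilon$, hence constant by optimality. Increasing $\varepsilon$ until a signal vanishes contradicts minimality.

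So some signal $y^*$ earns at least $\mathrm{OPT}/m$. Let $a$ be its mean. Maximize $\sum_i u_iy_i$ over the polytope

$$\Big\{y:\ 0\le y\le\lambda,\quad \sum_i(v_i-a)y_i=0\Big\},$$

which contains $y^*$. This polytope is a box cut by one equation. An optimal vertex therefore has at most one coordinate strictly between its bounds, so it is a pool. It earns at least as much as $y^*$. The remaining mass earns a nonnegative amount, whether it is revealed or sent as one signal. ∎

### 4.2 The matching lower bounds

The next result contains Theorems 3.5 and 4.1 of [1]. As there, we use exponentially growing priors. Here a single estimate handles both theorems, and $\beta$ need not grow with $m$.

**Theorem 4.** *Let $m\ge2$ and $\beta=1$.*

*(a) There is an instance with $u\equiv1$ in which every scheme with at most $L$ signals earns at most $(18L/m)\,\mathrm{OPT}$.*

*(b) There is an instance in which every scheme where each state sends at most $L$ signals earns at most $(48L/m)\,\mathrm{OPT}$.*

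With $L=2$, part (a) applies to direct schemes, and part (b) applies to both censorship and direct schemes.

*Proof.* Scaling the prior scales all payoffs equally, so we use the unnormalized prior $\lambda_i=e^i$. We have $W(a)\le e^{-a}$. Also, for every signal $y\le\lambda$ and every real $z$,

$$\sum_{i<z}(z-i)\,y_i\le e^z\sum_{j\ge0}(j+1)e^{-j}<3e^z,\tag{4}$$

because each interval $(j,j+1]$ contains at most one of the numbers $z-i$.

(a) Let $v_i=i$. Full revelation earns $\sum_i e^i/(1+e^i)\ge m/2$. By (4), a signal of mean $a$ has mass

$$\sum_i y_i=\sum_i(a+1-i)\,y_i<3e^{a+1}.$$

So each signal earns less than $3e<9$.

(b) Let $v_i=i$ and $u_i=0$ for $i<m$. Let $v_m=4m$ and $u_m=1$.

For each $i<m$, combine all of state $i$ with mass $e^i/(4m-i-1)$ of state $m$. These masses total less than $e^m$; reveal the remainder. The $i$th signal has mean $i+1$ and earns at least

$$\frac{e^i}{4m(1+e^{i+1})}\ge\frac1{16m}.$$

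Hence $\mathrm{OPT}\ge(m-1)/(16m)\ge1/32$.

Any signal of mean $a$ earns at most $y_me^{-a}$. If $a\ge2m$, this is at most $e^{-m}\le1/m$. If $a<2m$, then (4) gives

$$2m\,y_m\le(4m-a)\,y_m=\sum_{i<m}(a-i)\,y_i<3e^a.$$

In both cases the signal earns at most $3/(2m)$. Only signals containing state $m$ earn anything, and there are at most $L$ of them. ∎

### 4.3 Unknown rationality

A *bottom segment* of the prior consists of all states below some state, together with a fraction of that state. For $u\equiv1$, the censorship designed in [1] for a fully rational receiver pools the largest bottom segment $y$ with $\sum_i v_iy_i\le0$. Call this censorship $\pi_\infty$.

**Theorem 5** ([1, Theorem 5.1]). *If $u\equiv1$, then $\pi_\infty$ earns at least $\mathrm{OPT}/2$ for every $\beta$.*

*Proof.* The optimal pool found in Sections 2 and 3 is empty or is a bottom segment with nonpositive mean. It therefore lies inside the pool of $\pi_\infty$. Each unit of mass in the latter pool earns at least $W(0)=1/2$ under $\pi_\infty$, and at most $1$ under the optimal scheme. Both schemes reveal all remaining mass. ∎

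This is the comparison made in [1], without its appeal to monotonicity of the threshold in $\beta$.

Finally, Theorem 5.4 of [1] says that no bounded guarantee is possible with state-dependent utilities. Its proof constructs a dual solution to a factor-revealing program. We use the same instance and integrate over $\beta$.

**Theorem 6.** *Let $\lambda=(\tfrac12,\tfrac12)$, $v=(1,2)$ and $u=(0,1)$. Let $\beta_0\ge1$ and $K>1$. If one scheme earns at least $\mathrm{OPT}_\beta/\Gamma$ for every $\beta\in[\beta_0,K\beta_0]$, then*

$$\Gamma\ge\frac{\ln K}{4e}.$$

*In particular, no scheme has a bounded ratio on any half-line of rationality levels.*

*Proof.* Let $Z$ be the posterior probability of state 2 under the scheme. Its payoff is

$$U_\beta=\mathbb E\big[Z\,W(1+Z)\big]\le e^{-\beta}\,\mathbb E\big[Ze^{-\beta Z}\big].$$

By Tonelli's theorem, $\int_0^\infty e^\beta U_\beta\,d\beta\le\Pr[Z>0]\le1$.

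For a known $\beta\ge1$, the sender can combine all of state 1 with mass $1/(2\beta)$ of state 2. This signal has mean at most $1+1/\beta$, so

$$\mathrm{OPT}_\beta\ge\frac1{2\beta(1+e^{\beta+1})}\ge\frac{e^{-\beta}}{4e\beta}.$$

Consequently,

$$1\ge\int_{\beta_0}^{K\beta_0}e^\beta U_\beta\,d\beta\ge\int_{\beta_0}^{K\beta_0}\frac{d\beta}{4e\Gamma\beta}=\frac{\ln K}{4e\Gamma}.$$

Letting $K\to\infty$ gives the last assertion. ∎
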